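# Black Hole Production at Colliders and by Cosmic Neutrinos beyond the Leading-Order Parton Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Comparisons of colliders and cosmic neutrinos as probes of TeV-scale gravity rest on a geometric cross section for two neutral point particles, folded with parton densities at a guessed scale. In this letter we treat each hadron as a fluctuating transverse distribution of momentum. With the geometric capture condition extended to such distributions, we obtain the next-to-leading order (NLO) QCD corrections to neutrino-nucleon and proton-proton black hole production in closed form. They fix the factorization scale at $1.85/r_S$. For an $E^{-2}$ neutrino flux and $\delta$ extra dimensions, we show that the event rate lies between two explicit values in the ratio $1+1/\delta$, to all orders in QCD and for any target. For $\delta=6$, this determines the reach in the fundamental Planck scale to 4%, and the NLO result narrows it to below 1%. Independently of the geometric condition, we prove that trapped surfaces survive the dressing of partons by their gauge fields. The suppression by orders of magnitude proposed for charged partons therefore does not occur. Finally, we give the exposure needed to produce semiclassical black holes beyond the present LHC limits.

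---

*1.* Collisions far above the Planck scale are expected to form black holes [1]. If $\delta$ extra dimensions lower the fundamental scale $M_D$ to the TeV range [2], this may happen at colliders [3] and in the scattering of cosmic neutrinos [4]. Ringwald and Tu [5] compared the two possibilities in the plane of $M_D$ and the minimum black hole mass $M$. They found that the Pierre Auger Observatory could precede the Large Hadron Collider (LHC) if the neutrino flux were large.

Since then, trapped surfaces have been constructed for colliding point particles [6,7], the resulting energy loss has been included in cosmic ray limits [8], and future neutrino telescopes have been studied [9]. CMS now excludes semiclassical black holes below 8.4–11.4 TeV [10]. The ATLAS monojet search requires $M_D>5.9$ TeV for six flat extra dimensions [11]. IceCube limits the all-flavor flux to $E^2F_\nu\simeq10^{-8}$ GeV cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at 1 EeV [12].

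The hadronic side of the calculation has not kept pace. The predictions, including those used in Ref. [10], are still of leading order. Reference [5] found that changing the factorization scale from $\sqrt{\hat s}$ to the inverse Schwarzschild radius $1/r_S$ alters the rates by a factor of about two. The latter scale was advocated in Refs. [3,13]. The closest calculation is that of Lodone and Rychkov [14], who confirmed the analogous choice for small-angle scattering at leading logarithmic accuracy. We know of no NLO calculation of geometric black hole production.

There is also an unresolved objection. Yoshino and Mann [15] found that the classical field of a charged parton can prevent a trapped surface from forming, and they left the effect of quantum corrections open. The resulting loss at the LHC has been estimated at one to four orders of magnitude [16].

The aim of this letter is to remove these uncertainties from the comparison. In Sect. *2*, we derive the NLO cross sections and a trapped surface criterion for composite projectiles. In Sect. *3*, we bound the cosmic neutrino event rate from both sides and compare the resulting reach with that of the LHC. We conclude in Sect. *4*.

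---

*2.* The Schwarzschild radius for a squared center-of-mass energy $\hat s$ is

$$
r_S=\frac1{M_D}\left[\frac{\sqrt{\hat s}}{M_D}\,\frac{2^\delta\pi^{(\delta-3)/2}\,\Gamma\!\left(\frac{3+\delta}2\right)}{2+\delta}\right]^{\kappa},\qquad \kappa=\frac1{1+\delta}. \tag{1}
$$

We write the cross section for point particles as $\sigma_0(\hat s)=\pi R^2(\hat s)$, where $R$ is nondecreasing and vanishes below some threshold. The model of Ref. [5] is

$$
R(\hat s)=r_S(\hat s)\,\theta(\sqrt{\hat s}-M),\qquad r_0\equiv r_S(M^2). \tag{2}
$$

Other choices of $R$ incorporate the form factors and energy loss of Refs. [7,8].

We work in the shock wave approximation that underlies Refs. [6,7,14]. A projectile then enters only through the fraction $\omega(A)$ of its light-front momentum that crosses each transverse region $A$. A Fock state with partons at positions $y_i$ has $\omega=\sum_ix_i\delta_{y_i}$. These configurations are frozen during the collision, so cross sections are averages $\langle\cdots\rangle$ over them [17].

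This description does not rely on perturbation theory. The operators $\omega(A)$ are integrals of the null energy over light rays in one null plane, and such operators are nonnegative and commute [18]. They therefore define a random measure with

$$
\omega\ge0,\qquad \omega(\mathbb R^2)=1. \tag{3}
$$

The measure includes the momentum carried by gauge fields. We treat the neutrino as a point.

The geometric condition must now be stated for composite projectiles. Parallel null rays do not attract each other, so we constrain only the distances between oppositely moving constituents.

> *Hoop rule.* A black hole forms if there are regions $A_1,A_2$ of the two projectiles such that every point of $A_1$ is within $R(\hat s)>0$ of every point of $A_2$, where $\hat s=s\,\omega_1(A_1)\,\omega_2(A_2)$.

For two points this gives $\sigma_0$. Like Eq. (2), the rule is a model. At the end of this section we obtain a criterion that does not use it.

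At order $\alpha_s$, one parton $a$ splits into two constituents with fractions $z$ and $\bar z=1-z$, separated by a transverse distance $\rho$. In $4-2\epsilon$ dimensions the splitting function is $P_a-\epsilon Q_a+O(\epsilon^2)$ [19], with

$$
\begin{aligned}
P_q&=C_F\frac{1+z^2}{\bar z},& Q_q&=C_F\bar z,\\
P_g&=C_A\left(\frac z{\bar z}+\frac{\bar z}z+z\bar z\right)+\frac{n_f}2(z^2+\bar z^2),& Q_g&=n_fz\bar z .
\end{aligned} \tag{4}
$$

The factor for identical gluons is included in $P_g$.

In terms of the relative transverse momentum $k$, the splitting probability is

$$
\frac{\alpha_s}{2\pi}(P_a-\epsilon Q_a)\,dz\,\left(\frac{\mu^2e^{\gamma_E}}{4\pi}\right)^{\epsilon}\frac{4\pi\,d^{2-2\epsilon}k}{(2\pi)^{2-2\epsilon}k^2}.
$$

Its amplitude is proportional to $k^i/k^2$, whose Fourier transform is $i\Gamma(1-\epsilon)\rho^i/(2\pi^{1-\epsilon}\rho^{2-2\epsilon})$. Squaring the transform gives, up to terms of order $\epsilon^2$,

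$$
dW=\frac{\alpha_s}{2\pi}(P_a-\epsilon Q_a)\,dz\,\frac{d\rho^2}{\rho^2}\left(\frac{\mu^2\rho^2}{b_0^2}\right)^{\epsilon},\qquad b_0=2e^{-\gamma_E}. \tag{5}
$$

Let $\mathcal A(\rho)$ be the area of the set of positions at which the opposing point particle forms a black hole with this pair. The virtual correction follows from the normalization of the state, so

$$
\hat\sigma=\sigma_0+\int dW\,[\mathcal A(\rho)-\mathcal A(0)]=\sigma_0+\int dW\,[\mathcal A(\rho)-\mathcal A(\infty)]. \tag{6}
$$

The two forms differ by a scaleless integral.

To find $\mathcal A$, set $R=R(\hat s)$, $R_1=R(z\hat s)$ and $R_2=R(\bar z\hat s)$. Let $D_i$ and $E_i$ be the indicator functions of the discs of radii $R_i$ and $R$ around constituent $i$. Capture can occur with either constituent alone or with both together. Its indicator function is thus

$$
D_1+D_2-D_1D_2+(E_1-D_1)(E_2-D_2)=D_1+D_2+E_1E_2-D_1E_2-E_1D_2 .
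$$

Denote by $O_r(\rho)$ the overlap area of two discs of radii $r$ and $R$ at distance $\rho$. Then

$$
\mathcal A(\rho)-\mathcal A(\infty)=O_R(\rho)-O_{R_1}(\rho)-O_{R_2}(\rho). \tag{7}
$$

This vanishes for $\rho>2R$. At $\rho=0$ it equals $\sigma_0(1-w-\bar w)$, where

$$
w=\frac{\sigma_0(z\hat s)}{\sigma_0(\hat s)},\qquad \bar w=\frac{\sigma_0(\bar z\hat s)}{\sigma_0(\hat s)} .
$$

The $\rho$ integral can be done exactly. A point $x$ in a disc of radius $R$ divides every chord through it into two segments whose product is $R^2-x^2$. Pairing opposite directions, the integral of $d^2y/(\pi|x-y|^2)$ over the disc, with $|x-y|>\rho_c$, is $\ln[(R^2-x^2)/\rho_c^2]$. Integrating over $|x|<R_1$ gives, as $\rho_c\to0$,

$$
\int_{\rho_c^2}^\infty\frac{d\rho^2}{\rho^2}\,O_{R_1}(\rho)=\pi R^2\left[w\left(\ln\frac{R^2}{\rho_c^2}-1\right)-(1-w)\ln(1-w)\right]. \tag{8}
$$

With the regulator of Eq. (5), $\rho_c$ is replaced by $b_0/\mu$, and a pole $[\mathcal A(0)-\mathcal A(\infty)]/\epsilon$ is added. Its coefficient is

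$$
\frac{\alpha_s}{2\pi}\int_0^1dz\,P_a(z)\,[\sigma_0(\hat s)-\sigma_0(z\hat s)-\sigma_0(\bar z\hat s)].
$$

This is exactly the collinear pole absorbed into the $\overline{\rm MS}$ parton densities. The product of the pole with $-\epsilon Q_a$ leaves a finite term.

In a proton-proton collision, only one of the two partons splits at this order. The NLO partonic cross sections are therefore

$$
\hat\sigma_{\nu a}=\sigma_0\left[1+\frac{\alpha_s}{2\pi}\Delta_a\right],\qquad
\hat\sigma_{ab}=\sigma_0\left[1+\frac{\alpha_s}{2\pi}(\Delta_a+\Delta_b)\right], \tag{9}
$$

$$
\Delta_a=\int_0^1dz\,\Big\{(1-w-\bar w)\Big[P_a\ln\frac{\mu^2}{\mu_*^2}-Q_a\Big]+P_a\big[(1-w)\ln(1-w)+(1-\bar w)\ln(1-\bar w)\big]\Big\}, \tag{10}
$$

$$
\mu_*=\frac{2e^{1/2-\gamma_E}}{R(\hat s)}\simeq\frac{1.85}{R(\hat s)}. \tag{11}
$$

The soft singularities cancel, since one of $w,\bar w$ tends to one and the other to zero at each endpoint. The $\mu$ dependence cancels against the evolution of the parton densities. The scale ambiguity is thereby moved to order $\alpha_s^2$.

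For the model (2), the correction left at $\mu=\mu_*$ is small. Here $w=z^\kappa\theta(z>M^2/\hat s)$, and we use three facts:

- $P_a(z)+P_a(\bar z)\le2C_a/(z\bar z)$, with $C_q=C_F$ and $C_g=C_A$;
- $t|\ln t|\le1/e$ for $t=1-z^\kappa$;
- $dz/\bar z\le|dt|/t$.

Together with $|1-w-\bar w|\le1$, they give

$$
|\Delta_a|\le2C_a\left(1+\frac1e\ln\frac{\hat s}{M^2}\right)+\int_0^1Q_a\,dz. \tag{12}
$$

We take $\alpha_s=0.08$ and $n_f=6$ throughout. For $\hat s\le10M^2$, the correction is then at most about 7% for a quark and 15% for a gluon. For comparison, the scale $\sqrt{\hat s}$ is already eight times $\mu_*$ at threshold when $\delta=6$ and $M=5M_D$.

These results have a limited domain. The shock wave approximation requires the relevant constituents to have energies well above $1/R$. This is the case for typical configurations when $Mr_0\gg1$, and $Mr_0\simeq15$ in the example just given. It fails close to the kinematic limit of a collider, where the rate is sensitive to softer gluons. We also assume, as in Refs. [5–10], that horizon formation can be treated semiclassically.

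We now put the hoop rule aside and turn to general relativity. Let $d=\delta+2$ be the number of transverse dimensions, and let the two shocks carry energies $E_i$ and travel along $u=0$ and $v=0$.

Following Eardley and Giddings [6], choose a domain $C\subset\mathbb R^d$ and solve

$$
\nabla^2\Psi_i=-16\pi GE_i\,\omega_i\ \text{ in } C,\qquad \Psi_i=0\ \text{ on }\partial C .
$$

The surfaces $\{u=0,\ v=-\Psi_1\}$ and $\{v=0,\ u=-\Psi_2\}$ have vanishing outward expansion. Where they meet, their null normals have $(u,v,\text{outward})$ components $(1,g_1^2/4,g_1/2)$ and $(g_2^2/4,1,g_2/2)$, with $g_i=|\nabla\Psi_i|$. These normals are parallel if $g_1g_2=4$ and converge if $g_1g_2>4$.

Let $k_C(y,\xi)\ge0$ be the Poisson kernel of $C$, set to zero for $y\notin C$. Since $s=4E_1E_2$, the joined surface is outer trapped if

$$
(4\pi G)^2s\int k_C(y,\xi)\,d\omega_1(y)\int k_C(y,\xi)\,d\omega_2(y)\ge1\quad\text{for all }\xi\in\partial C. \tag{13}
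$$

Assuming cosmic censorship, the area theorem then guarantees a black hole of mass at least $M$ whenever $2|C|\ge\Omega_dr_0^d$ [6]. Here $\Omega_d$ is the area of the unit $d$-sphere.

Symmetric extended sources were treated in Ref. [20]. A dressed parton has no such symmetry, and we need the following inequality. Take any part of a projectile, with momentum fraction $x$, centroid $y_0$ and mean square radius $a^2$. If $C$ contains the ball of radius $\ell$ around $y_0$, then

$$
\int k_C(y,\xi)\,d\omega(y)\ \ge\ x\left[1-(d+1)\frac{a^2}{\ell^2}\right]k_C(y_0,\xi). \tag{14}
$$

To prove it, put $\eta=(y-y_0)/\ell$. In the ball, $k_C(\cdot,\xi)$ is a nonnegative harmonic function. It is therefore a superposition, with total weight $k_C(y_0,\xi)$, of the functions

$$
p_e(\eta)=(1-\eta^2)(1-2\eta\cdot e+\eta^2)^{-d/2},\qquad |e|=1 .
$$

Convexity gives $(1+t)^{-d/2}\ge1-td/2$. Hence

$$
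p_e\ge1+d\,\eta\cdot e-\eta^2\left[1+\frac d2+d\left(\eta\cdot e-\frac{\eta^2}2\right)\right]\ge1+d\,\eta\cdot e-(d+1)\eta^2 ,
$$

where we used $|\eta|-\eta^2/2\le1/2$. The last expression is nonpositive for $|\eta|\ge1$, so the resulting bound on $k_C$ also holds outside the ball. On integration over the chosen part, the linear term drops out. The rest of the projectile contributes nonnegatively. This proves Eq. (14).

Thus every domain that satisfies Eq. (13) for point particles also works for composite ones, once each momentum is discounted by the bracket in Eq. (14). No assumption about charge or color has entered.

The suppression found in Ref. [15] comes from the repulsive core of the boosted Reissner–Nordström metric. In that metric, the Coulomb field outside a small radius carries more than the total energy, so the energy inside is negative. Equation (3) forbids this in the quantum theory. We bound the actual loss below.

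---

*3.* Consider a flux $F_\nu=\Phi_0/E^2$, the usual benchmark for flux limits. Let $\mathcal X$ be the exposure, defined as target mass times solid angle times time. For a target particle of mass $m$ we have $s=2mE$, and the number of targets is proportional to $1/m$. Neglecting attenuation, the number of black hole events is

$$
N=2\Phi_0\mathcal X\,I,\qquad I=\int_0^\infty\frac{ds}{s^2}\,\sigma(s). \tag{15}
$$

For a given configuration $\omega$ and neutrino position $b$, let $1/H(b)$ be the threshold value of $s$. Integrating over $s$ first gives

$$
I=\Big\langle\int d^2b\,H(b)\Big\rangle. \tag{16}
$$

Let $1/h(r)$ be the threshold for two points at distance $r$. The function $h$ is nonincreasing. If $B(b,r)$ is the disc of radius $r$ around the neutrino, the hoop rule says that

$$
H(b)=\sup_r\,h(r)\,\omega\big(B(b,r)\big).
$$

For any fixed $r$, positivity of $\omega$ and monotonicity of $h$ imply

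$$
h(r)\,\omega\big(B(b,r)\big)\le H(b)\le\int h(|y-b|)\,d\omega(y).
$$

The second inequality is the standard majorization of a maximal function. Both outer expressions are linear in $\omega$. Integrating over $b$ and using Eq. (3), we find that the target drops out:

$$
\sup_r\pi r^2h(r)\le I\le\int d^2b\,h(|b|). \tag{17}
$$

For the model (2), $h(r)=M^{-2}\min[1,(r_0/r)^{2\delta+2}]$, and so

$$
I_0\le I\le\left(1+\frac1\delta\right)I_0,\qquad I_0=\frac{\pi r_0^2}{M^2}. \tag{18}
$$

A point target attains the upper value. It is also what the momentum sum rule gives in the leading-order parton model at fixed $\mu$. A wide, smooth target approaches the lower value.

The new content of Eq. (18) is that all corrections together stay within this interval. The derivation uses neither factorization nor an expansion in $\alpha_s$. It therefore covers multiparton capture, gluon saturation and nuclear shadowing.

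Equation (10) locates the rate within the interval. With $\zeta=M^2/\hat s$, the normalized weight $\sigma_0\,d\hat s/\hat s^2$ is $(1-\kappa)\zeta^{-\kappa}d\zeta$. The average of $w$ with this weight is $z$, so the $Q_a$ term and the dependence on $\mu$ drop out. Using $\ln\mu_*^{-2}=\text{const}-\kappa\ln\zeta$, we obtain

$$
I=\left(1+\frac1\delta\right)I_0\left\{1-\frac{\alpha_s}{2\pi}\big[(1-g)\,c_q+g\,c_g\big]\right\}, \tag{19}
$$

where $g$ is the gluon momentum fraction and

$$
c_a=-\int_0^1dz\,P_a(z)\,[\chi(z)+\chi(\bar z)],\qquad \chi(z)=\kappa z\ln z+(z^{1-\kappa}-z)\ln(1-z^\kappa).
$$

Since $\chi\le0$, the correction is negative, as Eq. (18) requires.

The substitution $z=t^n$, with $n=\delta+1$, gives the moments

$$
J_j\equiv-\int_0^1z^{j-2}\chi\,dz=\frac1{j(nj-1)}\sum_{i=1}^{nj-1}\frac1i .
$$

With $S=\sum_{j\ge1}J_j$, expansion of the splitting functions yields

$$
c_q=C_F(2S-3J_2),\qquad c_g=2C_A(S-2J_2+J_3-J_4)+n_f(J_2-2J_3+2J_4). \tag{20}
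$$

For $\delta=6$ we have $J_2=0.1223$, $J_3=0.0600$, $J_4=0.0360$ and $S=0.788$. Hence $c_q=1.61$ and $c_g=3.85$. Letting $g$ range over all of $[0,1]$, the NLO result is

$$
1.11\,I_0\lesssim I\lesssim1.14\,I_0 . \tag{21}
$$

How much of this rate is guaranteed without the hoop rule? Take any family of domains satisfying Eq. (13) and the mass condition for point particles at impact parameters up to $b_m$. Let $1/h_t(b)$ be the corresponding thresholds, and put $I_t=\int_{|b|\le b_m}d^2b\,h_t$. Suppose that the parton is always at least a distance $\ell\le b_m$ from the boundary.

Equation (14), applied to the most favorable part of the nucleon, is a sufficient condition for black hole formation. For a split parton, let $I_2(z,\rho)$ be the integral of the resulting $H$ over $b$. It tends to $I_t$ for both small and large $\rho$, so there is no collinear pole. By Eqs. (5) and (6), the relative correction is

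$$
\frac{\alpha_s}{2\pi}\int dz\,P_a\int\frac{d\rho^2}{\rho^2}\left(\frac{I_2}{I_t}-1\right).
$$

With $z_<=\min(z,\bar z)$, there are three lower bounds on $I_2/I_t$:

- The harder constituent alone gives $1-z_<$.
- The two together have $a^2=z\bar z\rho^2$ and give at least $1-(d+1)z_<\rho^2/\ell^2$.
- For $\rho>2b_m$, the two separate capture regions are disjoint and give $z+\bar z=1$.

Integrating the best of these over $\rho$, we find at NLO

$$
I\ge I_t\left\{1-\frac{\alpha_s}{2\pi}\big[(1-g)m_q+g\,m_g\big]\left[1+\ln\frac{4(d+1)b_m^2}{\ell^2}\right]\right\}. \tag{22}
$$

The constants $m_a=\int dz\,z_<P_a$ are

$$
m_q=C_F\left(2\ln2-\tfrac38\right)=1.35,\qquad m_g=C_A\left(2\ln2-\tfrac{43}{96}\right)+\tfrac7{96}n_f=3.25 .
$$

The same constants govern the energy loss of narrow jets [21].

The loss due to color is thus of order $\alpha_s$, and its bound depends only logarithmically on the shape of the surface. The loss due to electric charge is of order $\alpha$. Equation (22) applies in particular to the surfaces of Ref. [6] and of Yoshino and Nambu [7].

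For an explicit example, take $C$ to be a ball of the smallest radius allowed by the mass condition. This radius is $R_c=\lambda r_0$, with $\lambda^d=d\,\Omega_d/(2\Omega_{d-1})$. By Eq. (13), its head-on threshold is $\sqrt s=2M/\lambda$.

Center the ball midway between the two particles and put $t=b/(2R_c)$. The product of the Poisson kernels is smallest on the equator, which gives

$$
h_t=\frac{\lambda^2}{4M^2}\,\frac{(1-t^2)^2}{(1+t^2)^d}.
$$

For $\delta=6$ we have $\lambda^8=128/35$. Keeping $t\le0.6$ gives $b_m=1.2R_c$, $\ell=0.4R_c$ and

$$
I_t=\lambda^4I_0\int_0^{0.36}\frac{(1-y)^2}{(1+y)^8}\,dy=0.193\,I_0 .
$$

The loss in Eq. (22) is then at most 12% for quarks and 28% for gluons. For arbitrary parton densities,

$$
I\ge0.13\,I_0\qquad(\delta=6,\ \text{NLO, without the hoop rule}). \tag{23}
$$

This bound allows for both gravitational energy loss and the charges of the partons.

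A weaker bound holds to all orders. Center the ball on the neutrino instead, and put $t=|y-b|/R_c$. The kernel at $y$ is at least $(1-t)/(1+t)^{d-1}$ times its central value. The resulting bound on $H$ is linear in $\omega$, so for every target

$$
I\ge\frac{\lambda^4}4I_0\int_0^1\frac{2t(1-t)}{(1+t)^7}\,dt=\frac{3\lambda^4}{320}\,I_0\simeq0.018\,I_0\qquad(\delta=6). \tag{24}
$$

We can now compare the two kinds of experiment. As in Ref. [5], we take $M=5M_D$ as the edge of the semiclassical region. The monojet limits [11] then put $M$ above the LHC energy, so they are the relevant collider constraint for flat extra dimensions.

In convenient units, Eq. (15) reads

$$
N=0.138\;\Phi_8\;\frac{\mathcal X}{\rm Gt\,sr\,yr}\;\frac{I}{{\rm TeV}^{-4}},\qquad \Phi_8=\frac{\Phi_0}{10^{-8}\,{\rm GeV\,cm^{-2}s^{-1}sr^{-1}}}. \tag{25}
$$

Table 1 shows the exposures that follow from Eq. (18).

| $\delta$ | limit on $M_D$ [TeV] | $r_0M_D$ | $I_0$ [TeV$^{-4}$] | necessary $\Phi_8\mathcal X$ | sufficient $\Phi_8\mathcal X$ |
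|---|---|---|---|---|---|
| 2 | 11.2 | 1.55 | $1.93\times10^{-5}$ | $2.5\times10^5$ | $3.8\times10^5$ |
| 3 | 8.5 | 2.00 | $9.63\times10^{-5}$ | $5.6\times10^4$ | $7.5\times10^4$ |
| 4 | 7.1 | 2.39 | $2.83\times10^{-4}$ | $2.0\times10^4$ | $2.6\times10^4$ |
| 5 | 6.4 | 2.75 | $5.66\times10^{-4}$ | $1.1\times10^4$ | $1.3\times10^4$ |
| 6 | 5.9 | 3.07 | $9.80\times10^{-4}$ | $6.3\times10^3$ | $7.4\times10^3$ |

*Table 1: Exposure in Gt sr yr for one expected black hole event, with $M=5M_D$ and $M_D$ at the ATLAS limit. The values assume the model (2) and the hoop rule, and hold to all orders in QCD.*

The necessary values remain necessary for any flux below $\Phi_0/E^2$, and for any efficiency or attenuation. The sufficient values assume that the flux and exposure persist over all contributing energies. For other spectra one should use Eq. (9).

For $\delta=6$, the contour of $N$ events lies at

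$$
M_D=5.9\ {\rm TeV}\,\left[\frac I{I_0}\,\frac{\Phi_8\mathcal X}{7.4\times10^3\,N\ {\rm Gt\,sr\,yr}}\right]^{1/4}. \tag{26}
$$

The interval (18) corresponds to a total spread of 4% in this reach, and the interval (21) to less than 1%.

The atmosphere above the Auger array has a mass of about 26 Gt. Counting all of it over $2\pi$ sr for 23 years gives the generous exposure $3.8\times10^3$ Gt sr yr. This yields at most $0.6\,\Phi_8$ events for the entries of Table 1. Such a small number was to be expected from Refs. [9,11,12]. Equation (18) shows that no property of the nucleon or nucleus can raise it.

---

*4.* We have carried the comparison of colliders and cosmic neutrinos beyond the leading-order parton model. For the hoop rule, Eqs. (9)–(11) give the NLO cross sections for both, with an arbitrary geometric form factor, and they determine the factorization scale. For an $E^{-2}$ flux, Eq. (18) confines the event rate to all orders in QCD. Without the hoop rule, Eq. (14) shows that trapped surfaces persist for composite, charged projectiles, and Eqs. (22)–(24) give guaranteed rates.

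We have not derived a new exclusion from data. The order-one normalization of the gravitational cross section remains uncertain, and it is now much larger than the QCD uncertainty. The exposures in Table 1 also refer to production only: a discovery would require separating these events from the more numerous Standard Model ones [9]. On the collider side, the next step is to match Eq. (10) to soft-gluon resummation near the kinematic limit.
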